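\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm}
\usepackage{times,amssymb,amsmath,amsfonts}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\co}{co}

\begin{document}
\title{Cooperative MSR codes from overlapping single-node repairs: A short proof of node size $\exp(O(n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cooperative repair of $h$ failed nodes of an $(n,k)$ MDS array code from $d$ helper nodes. Ye (IEEE Transactions on Information Theory, 2020) proved that, for all admissible parameters, $d-k+h$ copies of a code of Ye and Barg can be repaired with optimal bandwidth. The node size is $(d-k+h)(d-k+1)^n$, and the repair scheme combines differently shifted symbols from several copies.

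We give a simpler proof of this theorem, for the same code over the same field. We arrange the code in layers so that any $d-k+1$ consecutive layers form one copy of the Ye--Barg code. Each failed node then performs an ordinary single-node repair on its own window of layers, and the overlaps between the windows supply its remaining symbols. The verification consists of one count of erasures and one subtraction. The same argument gives optimal codes of node size $(d-k+h)(d-k+1)^{n-1}$.
\end{abstract}

\section{Introduction}\label{sect:intro}
An $(n,k)$ Maximum Distance Separable (MDS) code spreads a file over $n$ storage nodes so that it survives the loss of any $r:=n-k$ of them, and no code does so with less storage. When only a few nodes are lost, one would like to rebuild them without moving the whole file across the network. Dimakis et al.\ \cite{Dimakis10} measured the cost of a repair by the number of transmitted symbols, the {\em repair bandwidth}, and bounded it from below by a cut-set argument. MDS codes that meet their bound are called {\em minimum storage regenerating} (MSR) codes. Constructions for a single failure can be found in \cite{Rashmi11,Wang11,Ye17}.

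If several nodes fail together, there are two standard ways to count the cost. In the {\em cooperative model} \cite{Shum13}, the failed nodes are rebuilt in separate places, and their messages to one another are charged along with the messages of the helper nodes. In the {\em centralized model} \cite{Cadambe13}, only the helpers' messages are charged.

We work with $(n,k,l)$ MDS {\em array codes} over a finite field $F$. A codeword of such a code $\cC$ consists of $n$ nodes $C_1,\dots,C_n\in F^l$, any $k$ of which can be chosen freely and determine the others. The integer $l$ is the {\em node size}, or sub-packetization. Write $[n]:=\{1,\dots,n\}$. For disjoint sets $\cF,\cR\subseteq[n]$, let $N_{\co}(\cC,\cF,\cR)$ and $N_{\ce}(\cC,\cF,\cR)$ be the least bandwidth, in symbols of $F$, with which the nodes in $\cF$ can be rebuilt from those in $\cR$ in the cooperative and the centralized model, respectively.

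\begin{theorem}[Cut-set bound \cite{Dimakis10,Cadambe13,Shum13,Ye19}]
If $\cC$ is an $(n,k,l)$ MDS array code, $|\cF|=h\le r$ and $|\cR|=d\ge k$, then
\begin{equation}\label{eq:cutset}
N_{\co}(\cC,\cF,\cR)\ge\frac{h(d+h-1)\,l}{d-k+h},
\qquad
N_{\ce}(\cC,\cF,\cR)\ge\frac{hd\,l}{d-k+h}.
\end{equation}
\end{theorem}

\begin{definition}[$(h,d)$-MSR code]
An MDS array code is an $(h,d)$-MSR code if the first bound in \eqref{eq:cutset} is an equality for all disjoint $\cF,\cR\subseteq[n]$ with $|\cF|=h$ and $|\cR|=d$.
\end{definition}

Such a code meets the second bound as well \cite[Theorem 2]{Ye19}, so we discuss only the cooperative model. Throughout the paper,
$$
2\le h\le n-d\le n-k,\qquad s:=d-k+1,\qquad m:=d-k+h=s+h-1,
$$
and $\Z_s$ denotes the integers modulo $s$.

Shum and Hu \cite{Shum13} constructed $(h,d)$-MSR codes for $d=k$. Ye and Barg \cite{Ye19} covered all the remaining parameters, with a node size exponential in $\binom nh$. Ye then brought the node size down to $\exp(O(n))$, for fixed $r$, by the following theorem.

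\begin{theorem}[{Ye \cite[Section IV]{Ye20}}]\label{thm:ye}
Let $|F|\ge sn$, and let $\lambda_{i,j}$, $i\in[n]$, $j\in\Z_s$, be distinct elements of $F$. The code with nodes $C_i=(c_{i,b,a}:b\in[m],\,a\in\Z_s^n)$ and parity check equations
\begin{equation}\label{eq:ye}
\sum_{i=1}^n\lambda_{i,a_i}^t\,c_{i,b,a}=0\qquad(0\le t<r,\ b\in[m],\ a\in\Z_s^n)
\end{equation}
is an $(h,d)$-MSR code of node size $ms^n$.
\end{theorem}

For each fixed $b$, the equations \eqref{eq:ye} define the MSR code for a single failure from \cite[Section IV]{Ye17}, which we call the {\em Ye--Barg code}. Thus Theorem~\ref{thm:ye} concerns $m$ copies of that code.

Later work has improved the parameters by more elaborate arguments. For $d=k+1$, Liu, Cai and Tang \cite{Liu23} reduced the number of copies with the help of Hamming codes, and in \cite{Liu25} they studied smaller fields. Zhang, Li and Hu \cite{ZLH24} reached node size $ms^{\lceil n/2\rceil}$ using kernel matrices, blow-up maps and determinant conditions on the field elements. Codes with optimal access and much larger nodes appear in \cite{ZZW20,ZXL26}. To our knowledge, the argument of \cite{Ye20} has remained the simplest proof of Theorem~\ref{thm:ye}, and its repair scheme is still used in recent work \cite{Yang26}.

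In this paper we prove Theorem~\ref{thm:ye} in a simpler way. The proof applies to a family of codes that contains Ye's code and also a code whose nodes are $s$ times smaller. Table~\ref{table:parameters} compares the parameters. Our aim is the proof, and we do not claim a record node size.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
 & helper nodes & node size & field size\\
\hline
Ye--Barg \cite{Ye19} & $k<d\le n-h$ & $(m(s-1)^{h-1})^{\binom nh}$ & $\ge sn$\\
\hline
Ye \cite{Ye20} & $k\le d\le n-h$ & $ms^n$ & $\ge sn$\\
\hline
Liu--Cai--Tang \cite{Liu23} & $d=k+1$ & $(\text{odd part of }m)\cdot 2^n$ & $\ge sn$\\
\hline
Zhang--Li--Hu \cite{ZLH24} & $k<d\le n-h$ & $ms^{\lceil n/2\rceil}$ & $\ge sn+1$\\
\hline
This paper & $k\le d\le n-h$ & any multiple of $ms^{n-1}$ & $\ge sn$\\
\hline
\end{tabular}
\medskip
\caption{Some constructions of $(h,d)$-MSR codes. Here $s=d-k+1$ and $m=d-k+h$.}\label{table:parameters}
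\end{table}

Let us recall the proof in \cite{Ye20} and explain what we remove from it. If nodes $1,\dots,h$ fail, then node $u$ asks helper $i$ for the sums
$$
\sum_{j=0}^{s-2}c_{i,\,j+1,\,a+je_u}+c_{i,\,s+u-1,\,a+(s-1)e_u}\qquad(a\in\Z_s^n),
$$
where $e_u$ is the $u$th unit vector. Each sum mixes $s-1$ copies common to all failed nodes with one copy reserved for $u$, and uses a different shift in every copy. One then adds the matching parity check equations, identifies an auxiliary Generalized Reed--Solomon code for each $u$ and $a$, and undoes the shifts after each of the two rounds of repair.

Our main observation is that no new download rule has to be designed. Sort the coordinates into {\em layers} according to $a_1+\dots+a_n \bmod s$, and list the layers so that this residue increases by one at each step. Then {\em every} window of $s$ consecutive layers is a copy of the Ye--Barg code, and the usual single-node repair applies to it unchanged. A run of $s+h-1$ layers contains exactly $h$ windows, one for each failed node, which explains the factor $m$ in the node size. The shifts and the distinction between common and reserved copies disappear. We also regard all the scalar codes in \eqref{eq:ye} as subcodes of a single MDS code of length $sn$. The MDS property and the single-node repair then both amount to correcting $r$ erasures in this one code, and there are no parity check equations to manipulate.

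Several ingredients come from earlier work. Lemma~\ref{lem:line} is the single-node repair of \cite{Ye17}, which we reprove in full. The two-round pattern, in which failed nodes forward the by-products of their own decoding, is that of \cite{Shum13,Ye19,Ye20}. For $h=2$, our scheme on Ye's code agrees with his after a relabeling of coordinates; for $h\ge3$ and $d>k$ the two schemes differ. The closest precedent for our layers is \cite{Liu23}, where, for $s=2$, the coordinates of a copy are partitioned by the cosets of a Hamming code. Partitions by digit sum were used for single-node repair in \cite{Wang11}. Single-node repair serves as a subroutine for centralized repair in \cite{Zorgui17}, and a longer scalar MDS code is the starting point of a different construction in \cite{ZXL26}. What we add is the arrangement into overlapping windows and the short proof that it permits.

Section~\ref{sect:2k} illustrates the idea for $h=2$ and $d=k+1$. Section~\ref{sect:hd} contains the whole proof and does not depend on Section~\ref{sect:2k}.

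\section{Layered construction of $(2,k+1)$-MSR codes}\label{sect:2k}

Take a linear MDS code of length $2n$ with $r$ parity symbols, and write its codewords as $n\times2$ arrays. For a vertex $a$ of the cube $\{0,1\}^n$, a {\em word of type $a$} is a codeword that vanishes outside the cells $(i,a_i)$. Node $i$ stores the entry in cell $(i,a_i)$. The words of each type form an $(n,k)$ MDS code.

\begin{construction}
At each vertex $a$ of even weight, store one word $y_a$ of type $a$. At each vertex $a$ of odd weight, store two words $x_a,x'_a$ of type $a$.
\end{construction}

There are three layers $x,y,x'$, and $l=3\cdot2^{n-1}$. Suppose that nodes $u$ and $v$ fail. Every edge of the cube has one odd and one even endpoint, so it carries one word of each layer. For every edge in direction $u$, node $u$ considers the sum of the words from the layers $x$ and $y$. With $n=4$ and $u=1$, one such sum is
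$$
\begin{pmatrix}\alpha_1&0\\ \alpha_2&0\\ 0&\alpha_3\\ \alpha_4&0\end{pmatrix}
+\begin{pmatrix}0&\beta_1\\ \beta_2&0\\ 0&\beta_3\\ \beta_4&0\end{pmatrix}
=\begin{pmatrix}\alpha_1&\beta_1\\ \alpha_2+\beta_2&0\\ 0&\alpha_3+\beta_3\\ \alpha_4+\beta_4&0\end{pmatrix}.
$$
The sum is a codeword supported on $n+1$ cells. The helpers supply $k+1$ of them, and the other $r$ are correctable erasures. Hence node $u$ learns its own symbols in the layers $x$ and $y$, together with the sums in row $v$. Node $v$ does the same with the layers $y$ and $x'$ and the edges in direction $v$.

Each of the two nodes now sends the other the sums from the other's row. Both already know their own symbols in layer $y$, and subtracting these reveals the missing layer. In total $2(k+2)2^{n-1}$ symbols are sent, which is the cooperative bound in \eqref{eq:cutset}.

\section{Layered construction of $(h,d)$-MSR codes for all $h$ and $d$}\label{sect:hd}

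Let $F$ and $\lambda_{i,j}$ be as in Theorem~\ref{thm:ye}. Let $\cD$ be the linear code of all arrays $(x_{i,j}:i\in[n],\,j\in\Z_s)$ over $F$ such that $\sum_{i,j}\lambda_{i,j}^t x_{i,j}=0$ for $0\le t<r$. Any $r$ columns of its parity check matrix form an invertible Vandermonde matrix, so $\cD$ corrects any $r$ erasures.

For $a\in\Z_s^n$, a {\em word of type $a$} is an array in $\cD$ that vanishes outside the $n$ cells $(i,a_i)$. We store such a word by giving the entry in cell $(i,a_i)$ to node $i$. The words of a fixed type form a code of length $n$ that has $r$ parity checks and corrects $r$ erasures, that is, an $(n,k)$ MDS code.

\begin{construction}\label{cons:main}
Let $L$ be a positive multiple of $m$. A codeword of $\cC_L$ consists of $L$ layers. Layer $p\in[L]$ stores one word of each type $a$ with $a_1+\dots+a_n\equiv p\pmod s$. All the words are chosen independently.
\end{construction}

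Thus $\cC_L$ is an MDS array code of node size $l=Ls^{n-1}$. Call any $s$ consecutive layers a {\em window}. A window holds exactly one word of each type. The equations \eqref{eq:ye} describe $m$ independent words of each type, so the code of Theorem~\ref{thm:ye} is $\cC_{sm}$, up to the order of the symbols within a node.

For $u\in[n]$, a {\em $u$-line} of a window is a set of $s$ of its words whose types differ only in the $u$th digit. The window is partitioned into $s^{n-1}$ such lines. As the $u$th digit runs through $\Z_s$, so does the digit sum. Therefore
\begin{equation}\label{eq:one}
\text{every line has exactly one word in each layer of its window.}
\end{equation}
The {\em line sum} of a node is the sum of the $s$ symbols that it stores for the words of the line.

\begin{lemma}[Single-node repair]\label{lem:line}
On a $u$-line, the line sums of any $d$ nodes other than $u$ determine the $s$ symbols of node $u$ and the line sums of all the other nodes.
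\end{lemma}
\begin{proof}
Add the $s$ words of the line to obtain an array $z\in\cD$. In row $u$ the words occupy different cells, so row $u$ of $z$ lists the $s$ symbols of node $u$. In each row $i\ne u$ they occupy the same cell, so row $i$ of $z$ holds the line sum of node $i$ in that cell and zeros elsewhere. Given $d$ of these line sums, only $s+(n-1-d)=r$ entries of $z$ are unknown, and $\cD$ corrects $r$ erasures.
\end{proof}

Now fix any $h$ failed nodes and any $d$ helpers among the remaining nodes. Cut the layers into $L/m$ blocks of $m$ consecutive layers, which we repair in parallel. Since $m=s+h-1$, a block contains exactly $h$ windows, and they cover it. Assign one window to each failed node, as in Fig.~\ref{fig:windows}.

\begin{figure}[ht]
\centering
\begin{tabular}{l|ccccc}
layer & 1 & 2 & 3 & 4 & 5\\
digit sum modulo $3$ & 1 & 2 & 0 & 1 & 2\\
\hline
first failed node & $\bullet$ & $\bullet$ & $\bullet$ & & \\
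second failed node & & $\bullet$ & $\bullet$ & $\bullet$ & \\
third failed node & & & $\bullet$ & $\bullet$ & $\bullet$
\end{tabular}
\caption{A block and its windows for $s=h=3$.}\label{fig:windows}
\end{figure}

In the first round, each failed node $u$ downloads the helpers' line sums on the $u$-lines of its window. By Lemma~\ref{lem:line}, it learns all its own symbols in that window, as well as the line sums of every other failed node $v$ on these lines. In the second round, it sends the latter to $v$.

Each failed node $v$ can now finish without further communication. Suppose that $v$ knows its symbols in some window of the block, and consider an adjacent window, assigned to a node $u\ne v$. Only one layer of this window is new. By \eqref{eq:one}, each word of the new layer lies on a $u$-line whose other words are in layers that $v$ already knows. Node $v$ has received its line sum on this line from $u$, so a subtraction gives its symbol of the new word. Starting from its own window and moving outward in both directions, $v$ recovers its symbols in the whole block.

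In each block, every failed node receives $s^{n-1}$ symbols from each of $d+h-1$ nodes. The total bandwidth is therefore $h(d+h-1)s^{n-1}L/m=h(d+h-1)\,l/m$, which is the cooperative bound in \eqref{eq:cutset}. We have proved the following result, whose case $L=sm$ is Theorem~\ref{thm:ye}.

\begin{theorem}
Let $2\le h\le n-d\le n-k$ and $|F|\ge(d-k+1)n$. For every positive multiple $L$ of $d-k+h$, the code $\cC_L$ of Construction~\ref{cons:main} is an $(h,d)$-MSR code of node size $L(d-k+1)^{n-1}$.
\end{theorem}

\end{document}
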